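# Shift of the first-order escape-rate transition for a finite spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find analytically how a finite spin $S$ shifts the boundary between first- and second-order quantum-classical escape-rate transitions. We treat the uniaxial model in a transverse field and the biaxial model in zero field or in a field along the medium axis. The shift was previously known from calculations at particular values of $S$. We prove that it always favors the second-order transition and is of order $(S\ln S)^{-1/3}$, much larger than $1/S$. We obtain its coefficient and locate the boundary with an error $O[(S\ln S)^{-2/3}]$. Just inside the first-order region, the skipped levels form one block of order $(S\ln S)^{2/3}$ doublets. The block lies below the top of the barrier and is described by a universal function.

PACS numbers: 75.45.+j, 75.50.Xx

## I. Introduction

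In molecular magnets such as Mn$_{12}$Ac and Fe$_8$, the spin crosses the anisotropy barrier by tunneling from a thermally populated level. As the temperature falls, the level that contributes most moves from the top of the barrier to the bottom of the well. It may visit every level on the way (a second-order transition) or jump over some of them (a first-order transition) [1,2]. Both abrupt and gradual behavior has been reported for Mn$_{12}$Ac [3].

For $S\to\infty$ the order of the transition is known for the Hamiltonian

$$
\mathcal H=-DS_z^2+BS_x^2-H_yS_y,\qquad b=\frac BD,\qquad h=\frac{H_y}{(2S+1)D}. \tag{1}
$$

In the uniaxial model, $b=0$, it is first order for $h<1/4$ [4,5]. In zero field it is first order for $b<1$ [6]. The boundary in the $(b,h)$ plane was studied in Ref. [7] and found in closed form by Kim [8]. Reference [9] reviews this work.

Much less is known for finite spins. Garanin and Chudnovsky [10] diagonalized the Hamiltonian for $S=10$ and $100$ and found that the first-order region shrinks considerably. Even for $S=100$, the uniaxial model has no skipped levels at $h=0.2$. Kim and Chudnovsky [11] obtained the boundary $h=0.114$ for $S=10$. Discrete semiclassical rates for a particle have recently been studied in Ref. [12]. To our knowledge, the dependence of the boundary on $S$ has not been determined.

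Here we derive it for the model (1). With the definition of the dominant level used in Ref. [10], the two end points of the boundary become

$$
h_c\simeq\frac14-\left(\frac{81\sqrt3}{256\pi\,S\ln S}\right)^{1/3},\qquad
b_c\simeq1-\frac{9}{(4\pi\,S\ln S)^{1/3}} . \tag{2}
$$

The shift comes from the level spacing, which enters the prefactor of the rate and vanishes logarithmically at the top of the barrier.

Section II defines the problem and reduces it to a particle in a double well. Section III gives the levels and splittings to the required accuracy. Section IV states and proves the general result, which is applied to the uniaxial and biaxial models in Secs. V and VI.

## II. Basic formalism

We write $\hbar\equiv1/(S+\frac12)$ for the small parameter and measure energies by $E=\hbar^2\mathcal H/D+1+h^2$. The bottom of the wells is then at $E=0$ and the top of the barrier at $E_c=(1-h)^2$. The parameters range over a compact subset of one of three families:

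1. $b=0$ and $0<h<1$;
2. $b>0$ and $0<h<1$;
3. $b>0$ and $h=0$, with $S$ an integer.

All constants below are uniform on that subset. We put $\mu=1$ for $h>0$ and $\mu=2$ for $h=0$, where there are two equivalent tunneling paths.

Group the exact levels into consecutive doublets $E_n^+<E_n^-$. Let $E_n$ be the center of a doublet, $\Delta E_n$ its splitting, and $\delta E_n=E_{n+1}-E_n$ the spacing. Following Ref. [10], the dominant doublet maximizes $w_n$ times its Boltzmann factor. That paper gives two choices of $w_n$, which up to constant factors are

$$
w_n=\delta E_n\frac{r_n^2}{1+r_n^2}\quad(p=1),\qquad
w_n=(\delta E_n)^2r_n^2\quad(p=2),\qquad
r_n=\frac{\pi\Delta E_n}{\delta E_n}. \tag{3}
$$

The first is used for its numerical results, and the second is the squared splitting. We treat both, labeled by the power $p$ of the spacing.

We consider the doublets with $E_n<E_c$. Moving this cutoff by $O(\hbar)$ changes nothing below. A doublet is *skipped* if it is not the unique maximizer at any temperature. Put $y_n=\ln w_n$. No doublet is skipped if the slopes

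$$\frac{y_{n+1}-y_n}{E_{n+1}-E_n}$$

are positive and strictly decreasing. If two successive slopes increase, the doublet between them is skipped.

### Mapping onto a particle

We use the mapping of Refs. [13,14]. On the span of $e^{im\varphi}$, $m=-S,\dots,S$, the spin acts as

$$
S_x=-i\partial_\varphi,\qquad S_y=S\cos\varphi-\sin\varphi\,\partial_\varphi,\qquad S_z=S\sin\varphi+\cos\varphi\,\partial_\varphi .
$$

Introduce the coordinate $x=\int_0^\varphi(b+\cos^2\varphi)^{-1/2}d\varphi$ and multiply the wave function by

$$\exp\int_0^\varphi\frac{\sin\varphi\,(S\cos\varphi-h/\hbar)}{b+\cos^2\varphi}\,d\varphi .$$

The eigenvalue problem becomes exactly

$$
-\hbar^2\psi''+V_\hbar\psi=E\psi,\qquad
V_\hbar=V+\frac{\hbar^2b\sin^2\varphi}{4(b+\cos^2\varphi)},\qquad
V=\frac{(1+b)(\cos\varphi-h)^2}{b+\cos^2\varphi}. \tag{4}
$$

For $b>0$ this is a periodic or antiperiodic problem, according as $S$ is an integer or a half-integer. For $b=0$ it is a problem on the line. The $2S+1$ spin eigenfunctions have at most $2S$ zeros each, so by the oscillation theorem they are the lowest $2S+1$ states of Eq. (4).

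The even potential $V$ falls from a nondegenerate maximum $E_c$ at $x=0$ to a nondegenerate minimum $0$ at $x=x_0$, where $\cos\varphi=h$. By parity we may work on an interval $[0,X]$, with the Neumann ($+$) or Dirichlet ($-$) condition at $x=0$. Let $x_1<x_2$ be the turning points and define

$$
A=2\int_0^{x_1}\!\sqrt{V-E}\,dx,\qquad
\tau=-2\frac{dA}{dE},\qquad
\tau_r=\int_{x_1}^{x_2}\!\frac{dx}{\sqrt{E-V}} . \tag{5}
$$

Thus $\tau$ and $\tau_r$ are the reduced imaginary-time and real-time periods.

For $b>0$ the point $X$ corresponds to $\varphi=\pi$ and carries a Neumann or Dirichlet condition. If $h=0$, the problem is symmetric about $x_0$. If $h>0$, then $V(\pi-\varphi)>V(\varphi)$ for $0\le\varphi<\pi/2$. In that case the outer action $A_{\rm out}=2\int_{x_2}^X\sqrt{V-E}\,dx$ exceeds $A$ by a positive constant.

For $b=0$ we choose $X$ so large that the same inequality holds. The true levels then lie between those for the Neumann and Dirichlet conditions at $X$. All our formulas hold for either condition, so they cover this case too.

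### The classical periods

In the variable $c=\cos\varphi$, both periods are complete elliptic integrals for the quartic

$$(1-c^2)\left[(1+b)(c-h)^2-E(b+c^2)\right].$$

Its roots are $\pm1$ and $[(1+b)h\pm\rho/2]/(1+b-E)$. The standard reduction to the arithmetic-geometric mean $M$ gives

$$
\tau=\frac{2\pi}{M(\sqrt{J+\rho},\sqrt{2\rho})}=2\int_0^\infty\!\frac{d\alpha}{\sqrt{J+\rho\cosh\alpha}},\qquad
\tau_r=\frac{\pi}{M(\sqrt{J+\rho},\sqrt{J-\rho})}, \tag{6}
$$

where

$$
J=(1+b)(1-h^2)-(1-b)E,\qquad \rho=2\sqrt{E\,[(1+b)(b+h^2)-bE]} .
$$

Since $J$ is linear in $E$ and $\rho''<0$, the integral representation shows that $\tau''>0$ on $(0,E_c]$.

At the top, $J=\rho=2(1-h)(b+h)$ and $\tau=\tau_0=\pi/\sqrt{(1-h)(b+h)}$. Use $\int_0^\infty\operatorname{sech}^j(\alpha/2)\,d\alpha=\pi,\ \pi/2,\ 3\pi/8$ for $j=1,3,5$. This gives $\tau'/\tau_0=-(J'+3\rho')/(8\rho)$ at the top. When that derivative vanishes, it also gives $\tau''/\tau_0=-\frac38(\ln\rho)''$. In terms of the depth $\xi=1-E/E_c$,

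$$
\frac{\tau}{\tau_0}=1-g\xi+\frac{k+O(g)}2\,\xi^2+O(\xi^3), \tag{7}
$$

$$
g=\frac{4b(1-b)+(1-14b+b^2)h-4(1-b)h^2}{16(b+h)^2},\qquad
k=\frac3{16}\left[1+\frac{b^2(1-h)^4}{(b+h)^4}\right]. \tag{8}
$$

The quasiclassical first-order region is $g>0$, in agreement with Ref. [8].

For the real-time period, use $J^2-\rho^2=(1+b)^2(E_c-E)(E_c-E+4h)$ and the logarithmic expansion of the elliptic integral:

$$
\tau_r=\frac{\mu\tau_0}{2\pi}\,c_1(\xi)\,[\ell+c_2(\xi)],\qquad \ell=\ln\frac{\xi_0}{\xi}. \tag{9}
$$

Here $c_1$ and $c_2$ are analytic near $\xi=0$, with $c_1(0)=1$ and $c_2(0)=0$. The constant is $\xi_0=64(b+h)^2/[(1+b)^2h]$ for $h>0$ and $\xi_0=16b/(1+b)$ for $h=0$.

The natural large parameter is the ratio of the barrier height to the quasiclassical second-order transition temperature $T_0=D/(\hbar\tau_0)$:

$$
N=\frac{E_c\tau_0}{\hbar}=\pi\left(S+\tfrac12\right)\frac{(1-h)^{3/2}}{(b+h)^{1/2}} . \tag{10}
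$$

## III. Levels and splittings

The second differences of $y_n$ that decide the question are smaller than the error of the ordinary WKB formula. We therefore work to all orders, by the method of comparison equations [15]. Quantization rules of the type obtained here are known for the barrier top [16] and for the bottom of the well [17]. We derive them in a form whose errors are uniform in energy and small relative to the splitting.

A *symbol* is a power series in $\hbar$ with smooth coefficients. The notation $O(\hbar^\infty)$ means that truncation at a high enough order makes the error smaller than any prescribed power of $\hbar$. We fix a small $\delta>0$ and use a *lower range* $E\le2\delta$ and an *upper range* $\delta\le E\le E_c+O(\hbar)$.

### Comparison equation

Take $q=a-\zeta^2$ on $[-x_0,x_0]$ in the upper range, and $q=\zeta^2-a$ on $[0,X]$ in the lower range. There are symbols $a(E)$ and $\zeta(x,E)$, even in $\hbar$ and with $\zeta_x>0$, such that

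$$
\zeta_x^2\,q-\tfrac12\hbar^2\{\zeta;x\}=V_\hbar-E+O(\hbar^\infty), \tag{11}
$$

where $\{\zeta;x\}$ is the Schwarzian derivative. If $\hbar^2w_{\zeta\zeta}=qw$, then $\zeta_x^{-1/2}w(\zeta)$ solves Eq. (4) with a potential changed by $O(\hbar^\infty)$.

To construct these symbols, suppose first that the two turning points are distinct. At leading order, $a$ is fixed by equating the actions between the turning points, and $\zeta=z$ follows by quadrature. Each higher correction $(\eta,a_j)$ obeys

$$2q\eta_z+q_z\eta+q_aa_j=G_j(z)$$

with a known analytic right-hand side. Multiplication by $|q|^{-1/2}$ reduces this to a quadrature. Exactly one value of $a_j$ makes $\eta$ analytic at both turning points.

When the turning points merge, the linear operator becomes $\pm(2z^2\eta_z+2z\eta-a_j)$. It sends $z^i$ to $\pm2(i+1)z^{i+1}$. It is therefore invertible between the spaces of power series with norms $|a_j|+\sum(i+1)|\eta_i|d^i$ and $\sum|G_i|d^i$, for small $d$. The implicit function theorem solves the leading equation near this energy, and a Neumann series solves the higher ones, analytically in $E$.

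By uniqueness the local solutions agree, and they continue along the real axis where $V\ne E$. In the upper range $\zeta$ is odd in $x$, and $\pi a/2=A(E)+O(\hbar^2)$, with $A$ continued analytically through $E_c$.

### Stability

Start a Neumann or Dirichlet solution at $0$ or $X$ and follow it to $x_0$. Perturb $Q=V_\hbar-E$ by a complex function of modulus at most $\hbar^L$. Then the vector $(\psi,\hbar\psi')$ changes by a relative amount $O(\hbar^{L-C})$, with $C$ independent of $L$.

Indeed, while $Q\ge0$ the solution is positive and increasing in the direction of integration. The Volterra equation for the ratio of the perturbed and unperturbed solutions has the kernel $\psi(y)^2\int_y^x\psi^{-2}$, of modulus at most $|x-y|$. This proves the estimate up to the turning point.

Beyond it, the logarithmic derivative of $(|Q|+\hbar)\psi^2+\hbar^2\psi'^2$ is bounded by

$$\frac{|Q'|}{|Q|+\hbar}+\frac{C}{\sqrt{|Q|+\hbar}} .$$

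The integral of this bound is $O(\ln\hbar^{-1})$. The propagator and its inverse are thus bounded by a power of $1/\hbar$, and variation of constants completes the estimate.

Applying it to complex shifts of $E$ and using Cauchy's inequality, we see that each energy derivative costs a fixed power of $1/\hbar$. By interpolation, the $O(\hbar^\infty)$ errors in the phases below can therefore be differentiated in $E$.

### Upper range

Put

$$
t=\frac{\pi a}{2\hbar}=\frac{A}{\hbar}+O(\hbar),\qquad \chi=\tfrac12\arctan e^{-t}. \tag{12}
$$

The comparison equation is solved by the Weber functions $W(\alpha,\pm y)$, with $\alpha=t/\pi$ and $y=\zeta\sqrt{2/\hbar}$. Their Wronskian is 1. With $\kappa=\tan\chi$, they satisfy [18]

$$
\kappa^{-1/2}W(\alpha,y)+i\kappa^{1/2}W(\alpha,-y)\sim\sqrt{\frac2y}\,
\exp i\!\left[\frac{y^2}4-\alpha\ln y+\frac\pi4+\frac12\arg\Gamma\!\left(\tfrac12+i\alpha\right)\right]
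$$

as $y\to\infty$. There is no turning point between $\zeta(x_0)$ and infinity. Hence the Liouville–Green expansion of this solution holds at $x_0$, with coefficients smooth in $a$ through $a=0$.

Describe the Cauchy data at $x_0$ by an amplitude and a phase in the WKB basis. The even and odd solutions $W(\alpha,-y)\pm W(\alpha,y)$ then have equal amplitudes and the phases $\Theta\pm\chi$, where

$$\Theta=\frac{\text{symbol}}{\hbar}+\frac12\left[\alpha\ln\hbar+\arg\Gamma\!\left(\tfrac12+i\alpha\right)\right].$$

By stability, the true solutions with the same data at $x=0$ have phases $\theta_\pm=\Theta\pm\chi+O(\hbar^\infty)$, and their amplitudes agree to relative order $O(\hbar^\infty)$. Their Wronskian is fixed by the data at $x=0$. It equals the product of the amplitudes times $\sin(\theta_+-\theta_-)$. Therefore

$$\theta_+-\theta_-=2\chi\,[1+O(\hbar^\infty)],$$

even when $\chi$ is exponentially small.

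For $\mu=2$, the phase of the solution started at $X$ is the same by symmetry. For $\mu=1$, the Airy connection formula at the simple turning point $x_2$ gives that phase as $(\text{symbol})/\hbar+O(\hbar^\infty)$ [18]. The same Wronskian argument shows that the two possible conditions at $X$ give phases differing by $O(e^{-(A_{\rm out}-\eta)/\hbar})$ for any $\eta>0$. This is $O(\hbar^\infty)\chi$.

An eigenvalue occurs when the phases from the two sides add up to a multiple of $\pi$. Up to the errors just estimated, the condition is

$$
\Phi(t)\pm\mu\chi(t)=\pi n,\qquad
\Phi=\frac{f(E)}\hbar+\frac\mu2\left[\frac t\pi\ln\hbar+\arg\Gamma\!\left(\frac12+\frac{it}\pi\right)\right], \tag{13}
$$

with a symbol $f$. At fixed $E<E_c$, the leading term of $\hbar\Phi$ is $\int_{x_1}^{x_2}\sqrt{E-V}\,dx$. Stirling's formula then gives, for $\Lambda=-d\Phi/dt$,

$$
\Lambda\asymp\ln\frac{C}{\hbar(1+|t|)},\qquad
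\partial_t^j\Lambda=O[(1+|t|)^{-j}]\quad(j\ge1),\qquad
\Lambda=\frac{\tau_r}{\tau}+O(t^{-2}+\hbar)\quad(t\ge1). \tag{14}
$$

Here $\asymp$ means equality up to bounded factors, and the last estimate may be differentiated. In particular, $\Lambda$ is bounded away from zero.

By the mean value theorem, Eq. (13) gives the true levels with absolute error $O(\hbar^\infty)$ and the true splittings with *relative* error $O(\hbar^\infty)$. Since $0<\mu\chi<\pi/2$, its two solutions for a given $n$ form a doublet.

### Lower range

The solutions started at $0$ and $X$ grow exponentially toward the well. By stability, their data at $x_0$ agree up to $O(\hbar^\infty)$ with those of the Weber solutions that decay at $\zeta=-\infty$ and $+\infty$. This gives the all-orders Bohr–Sommerfeld rule

$$a(E_n^\pm)=2s_n+O(\hbar^\infty),\qquad s_n=\hbar\left(n+\tfrac12\right).$$

Thus $E_n$ is a symbol in $s_n$ with a positive derivative.

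Let $\psi_1\propto\zeta_x^{-1/2}H_n(\zeta/\sqrt\hbar)\,e^{-\zeta^2/2\hbar}$ be the normalized comparison solution. Let $\psi_2$ be the WKB solution that decays from $x=0$ into the barrier. The quantities $u_j=\hbar\psi_j'(0)/\psi_j(0)$ are symbols with leading terms $\pm\sqrt{E_c-E}$.

The condition at $x=0$ is met by adding to $\psi_1$ a multiple of $\psi_2$, which is exponentially small in the well. Up to factors $1+O(\hbar^\infty)$, the normalized eigenfunctions therefore obey

$$
\psi_+(0)=\left(1-\frac{u_1}{u_2}\right)\psi_1(0),\qquad \hbar\psi_-'(0)=(u_1-u_2)\psi_1(0),\qquad \int_0^X\psi_+\psi_-\,dx=1 .
$$

Green's identity gives $\Delta E_n\int\psi_+\psi_-\,dx=\hbar^2\psi_+(0)\psi_-'(0)$ plus a term at $X$. That term equals the first for $\mu=2$ and is exponentially smaller for $\mu=1$.

It remains to find $\psi_1(0)$. The Liouville–Green expansion from infinity shows that the Hermite function at $\zeta(0)$ has modulus $2^n\hbar^{-n/2}\exp(\text{symbol}/\hbar)$. The normalization integral is $2^nn!\sqrt{\pi\hbar}$ times the oscillator average of $\zeta_x^{-2}$. This average equals $da/dE+O(\hbar^\infty)$. To see this, differentiate Eq. (11) in $E$, multiply by $\psi_1^2$ and integrate: the terms containing $\partial_E\zeta$ form a total derivative. Altogether,

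$$
\Delta E_n=\frac{\hbar^{1/2-n}}{n!}\exp\!\left[\frac{f_0(s_n)}{\hbar}\right][1+O(\hbar^\infty)], \tag{15}
$$

where the symbol $f_0$ is smooth down to $s=0$.

## IV. Boundary for a finite spin

Let $\epsilon=(S\ln S)^{-1/3}$, and define

$$
g_*=\min_{0<\xi\le\xi_0/e^2}\left[k\xi+\frac{p\,(\ell-1)}{N\xi^2\ell^2}\right],\qquad \ell=\ln\frac{\xi_0}\xi . \tag{16}
$$

Our main result is that there are constants $C$ and $S_0$ such that, for all $S\ge S_0$,

$$
\boxed{\begin{aligned}
&\text{no doublet is skipped if } g<g_*-C\epsilon^2,\\
&\text{some doublet is skipped if } g>g_*+C\epsilon^2 .
\end{aligned}} \tag{17}
$$

Near the minimum in Eq. (16), $\ell=\frac13\ln N+O(\ln\ln N)$. Hence

$$
g_*=\frac32k\xi_*\left[1+O\!\left(\frac{\ln\ln S}{\ln S}\right)\right],\qquad
\xi_*=\left(\frac{6p}{kN\ln N}\right)^{1/3}. \tag{18}
$$

To prove Eq. (17), we examine the slopes in the two energy ranges. The ranges overlap, so any three consecutive doublets lie in one of them.

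### Lower range

Here $r_n$ is exponentially small, and $\delta E_n/\hbar$ is a positive symbol. Equations (3) and (15) give

$$
\hbar\,\frac{y_{n+1}-y_n}{E_{n+1}-E_n}=\frac{-2\ln s+f_1(s)}{f_2(s)}+O(\hbar^\infty),\qquad s=\hbar(n+1),
$$

with symbols $f_1$ and $f_2>0$. The $s$-derivative of the fraction is $-2/(sf_2)+O(|\ln s|)$. For small $\delta$ the slopes therefore decrease strictly, whatever the value of $g$.

### Upper range

Let $R$ denote any function satisfying

$$\partial_t^jR=O\!\left[(1+|t|)^{-1-j}\Lambda^{-1}\right]\quad\text{for all }j\ge0 .$$

Regard $n$ in Eq. (13) as continuous, and let $t$ solve $\Phi(t)=\pi n$. By Eq. (14) and implicit differentiation, the two levels lie at $t\pm(\mu\chi/\Lambda)(1+R)$. Their center lies at $t+R$, and increasing $n$ by one changes $t$ by $-(\pi/\Lambda)(1+R)$. Taking the center as the new variable $t$, we obtain

$$
\delta E=\frac\pi\Lambda\left|\frac{dE}{dt}\right|(1+R),\qquad r=r_0(1+R),\qquad r_0=\mu\arctan e^{-t}.
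$$

Consequently $y_n=Y(\xi_n)+O(\hbar^\infty)$, where

$$
Y=\text{const}-2t+\Omega(t)+p\ln\frac{|dE/dt|}{\Lambda}+R(t). \tag{19}
$$

The function $\Omega$ is $\ln[e^{2t}r_0^2/(1+r_0^2)]$ for $p=1$ and $\ln[e^{2t}r_0^2]$ for $p=2$. Its derivatives are $O(e^{-2t})$.

Moreover, $\Omega''<0$ for every $t$. With $u=e^{-t}$ we have

$$\frac{d\ln r_0}{dt}=-\frac1{(u+1/u)\arctan u}.$$

The denominator increases with $u$ because $\arctan u<u$, so $\ln r_0$ has a negative second derivative. The map $l\mapsto2l-\ln(1+e^{2l})$ is increasing and concave, which extends this property to $p=1$.

The doublets are spaced by at least $c\hbar/\ln\hbar^{-1}$; here and below, $c$ denotes positive constants. Each second divided difference of the points $(\xi_n,y_n)$ is therefore $\frac12Y_{\xi\xi}+O(\hbar^\infty)$, evaluated at an intermediate point. So it suffices to determine the sign of $Y_{\xi\xi}$.

Note that $t_\xi=N\tau/(2\tau_0)+O(\hbar)$, and fix a large constant $K$. For $t\le K$ we have $\Lambda\asymp\ln N$, and

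$$Y_{\xi\xi}=t_\xi^2\left[\Omega''+O(1/\ln N)\right]+O(N)\le-cN^2 .$$

Thus the slopes always decrease near the top. The topmost slope is positive, since $r_0$ increases with energy.

For $t\ge K$, Eq. (14) turns the logarithm in Eq. (19) into $-p\ln\tau_r+\text{const}+R$. Since $t\asymp N\xi$ there,

$$
\frac{Y_{\xi\xi}}N=-\frac{\tau_\xi}{\tau_0}-\frac pN(\ln\tau_r)_{\xi\xi}+\frac{t_\xi^2\,\Omega''}N+O\!\left(\frac1{N^2\xi^3\Lambda}\right). \tag{20}
$$

The first term is at most $g-c\xi$, because $\tau''>0$. The third term is negative. For small $\xi$, Eq. (9) gives

$$
(\ln\tau_r)_{\xi\xi}=\frac{\ell-1}{\xi^2\ell^2}\,[1+O(\xi)],
$$

and $\Lambda\asymp\ell$. The error in Eq. (20) is then smaller than the second term by a factor $O(1/t)$. For a sufficiently small fixed $\xi_1$ and sufficiently large $K$, it follows that

$$
\frac{Y_{\xi\xi}}N\le g-c\xi-\frac{c}{N\xi^2\ell}\quad(\xi\le\xi_1),\qquad
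\frac{Y_{\xi\xi}}N\le g-c\xi_1+O(N^{-1})\quad(\xi\ge\xi_1). \tag{21}
$$

If $g$ is bounded above by a fixed multiple of $\epsilon$, these bounds give $Y_{\xi\xi}/N\le-c\epsilon$ outside a window $\epsilon/C'\le\xi\le C'\epsilon$. We take $C'$ large enough for the window to contain the minimum in Eq. (16). Inside the window $\Omega''$ is negligible, and Eqs. (7) and (20) give

$$
\frac{Y_{\xi\xi}}N=g-\left[k\xi+\frac{p(\ell-1)}{N\xi^2\ell^2}\right]+O(\epsilon^2+|g|\epsilon). \tag{22}
$$

For $g<g_*-C\epsilon^2$, this is at most $-c\epsilon^2$ throughout the window. All slopes then decrease and are positive, so no doublet is skipped.

For $g>g_*+C\epsilon^2$, it is at least $c\epsilon^2$ within a distance $O(\hbar)$ of the minimum in Eq. (16). That neighborhood contains three consecutive doublets, and the middle one is skipped. This proves Eq. (17).

### The skipped block

The same estimates describe the jump itself. Let $g=\lambda g_*$ with fixed $\lambda>1$, and put $\xi=v\xi_*$. By Eqs. (18), (19) and (22), the function $(\ln N/3p)(Y+N\xi)$, less a constant, converges with two derivatives on compact subsets of $v>0$ to

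$$
F(v)=\tfrac32\lambda v^2-\tfrac13v^3+\ln v . \tag{23}
$$

This limit does not depend on the model parameters or on $p$.

The function $F''=3\lambda-2v-v^{-2}$ is positive on exactly one interval, so $F$ has a unique double tangent. By Eqs. (21) and (22), the exact sequence is strictly concave outside any neighborhood of that interval. Its concave hull therefore omits exactly one block of doublets. The ends of the block converge to the contact points $v_1<v_2$ of the double tangent.

Equality of the slopes at the contact points gives $3\lambda=v_1+v_2+1/(v_1v_2)$. The equal-area rule gives

$$\frac{(v_2-v_1)^3}6=\frac{v_2^2-v_1^2}{2v_1v_2}-\ln\frac{v_2}{v_1}.$$

In parametric form, with $z>0$,

$$
v_{1,2}=u\,e^{\mp z},\qquad u^3=\frac{3(\sinh2z-2z)}{4\sinh^3z},\qquad \lambda=\frac{2u\cosh z+u^{-2}}3 . \tag{24}
$$

The density of doublets in $\xi$ is $E_c/\delta E\simeq\mu N\ell/(4\pi^2)$. The number of skipped doublets is thus asymptotically

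$$
n_{\rm skip}\simeq\frac\mu{12\pi^2}\left(\frac{6p}k\right)^{1/3}(N\ln N)^{2/3}\,(v_2-v_1). \tag{25}
$$

The number visited before the jump is given by the same expression with $v_1$ in place of $v_2-v_1$. The slope of the double tangent gives the temperature $T_1$ of the jump:

$$
\frac{T_1}{T_0}-1\simeq\frac{k\xi_*^2}2\left(v_1v_2+\frac1{v_1}+\frac1{v_2}\right). \tag{26}
$$

As $\lambda\to1$, both contact points tend to $1$ and $v_2-v_1\simeq2\sqrt{3(\lambda-1)}$. The jump therefore first appears at the depth $\xi_*$, many levels below the top.

## V. Uniaxial model with transverse field

For $b=0$ we have $g=(1-4h)/(16h)$ and $k=3/16$. At $h=1/4$, $dg/dh=-1$ and $N=3\sqrt3\,\pi(S+\frac12)/4$. Equations (17) and (18) give

$$
h_c=\frac14-\left(\frac{81\sqrt3\,p}{256\pi\,S\ln S}\right)^{1/3}\left[1+O\!\left(\frac{\ln\ln S}{\ln S}\right)\right]. \tag{27}
$$

The coefficient is about $0.559$ for $p=1$. Defining the reduced field as $H_y/(2SD)$, as in Ref. [10], changes $h_c$ only by $O(1/S)$.

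For $S=100$ and $p=1$, the leading term of Eq. (27) gives $h_c\approx0.18$. This lies between $h=0.125$, where Ref. [10] found skipped levels, and $h=0.2$, where it found none.

## VI. Biaxial model

In zero field, $g=(1-b)/(4b)$ and $k=3/8$. At $b=1$, $N=\pi(S+\frac12)$. For integer spins,

$$
b_c=1-9\left(\frac{p}{4\pi\,S\ln S}\right)^{1/3}\left[1+O\!\left(\frac{\ln\ln S}{\ln S}\right)\right]. \tag{28}
$$

The coefficient is about $3.87$ for $p=1$. The large coefficient and the slow decay are consistent with the finding of Ref. [10] that Fe$_8$, with $b=0.47$ and $S=10$, has no skipped levels although $b<1$.

With a field along the medium axis, the result holds for both integer and half-integer spins. Put $\nu=(b+h)/(1-h)$. Then $16g=(1-b)/\nu-3+3b/\nu^2$, and the boundary $g=g_*$ becomes

$$
b=\frac{\nu\,(3\nu-1+16\nu g_*)}{3-\nu},\qquad h=\frac{\nu-b}{1+\nu},\qquad \frac13<\nu<1 . \tag{29}
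$$

Setting $g_*=0$ recovers the curve of Ref. [8]. To leading order, $g_*=[81pk^2/(4N\ln N)]^{1/3}$ may be evaluated on that curve. It is positive everywhere, so the whole boundary moves into the first-order region. It does not depend on $\mu$, so the leading shift joins continuously to the end points (27) and (28).

## VII. Discussion

The shift results from a competition between two terms in Eq. (22). The tunneling exponent contributes $g-k\xi$, which favors a jump most strongly at the top of the barrier. The level spacing contributes a negative term of size $1/(N\xi^2\ell)$, which prevents a jump there. The two balance at $\xi\sim(S\ln S)^{-1/3}$.

This also explains the observation in Ref. [10] that, for a finite spin, the dominant level can descend gradually before it jumps. Equations (24) and (25) give the length of that descent near the boundary.

Our results concern the most probable escape level. Near the boundary, the dip between the two competing maxima of the logarithmic weight has depth only $O(1/\ln S)$, and the total rate remains smooth, as discussed in Refs. [5,11]. The coefficient of the shift depends on the choice of weight through $p^{1/3}$, while the exponent does not.

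The results are asymptotic, and we have not estimated $S_0$. They do not decide the case $S=10$. There the leading term of Eq. (27) gives about $0.05$, against the value $0.114$ found in Ref. [11] with a slightly different weight. Fields along the easy or hard axis are not covered, since they require separate control of the resonance condition and of the interference zeros of the splittings.
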